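\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\renewcommand\d{\partial}
\newcommand\R{\mathbb R}\newcommand\Z{\mathbb Z}\newcommand\T{\mathbb T}
\newcommand\e{\varepsilon}\newcommand\s{\sigma}
\renewcommand\t{\tau}\renewcommand\l{\lambda}
\newcommand\re{\operatorname{Re}}\newcommand\im{\operatorname{Im}}
\newcommand\Ts{T_\star}\newcommand\tsh{\tau_{\rm sh}}\newcommand\cM{\mathcal M}
\newcommand\be{\begin{equation}}\newcommand\ee{\end{equation}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{Sharp delay and blow-up in complex Burgers equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strani and Texier conjectured that, for the Burgers equation with viscosity $\e$ and forcing $i$, data of amplitude $O(1)$ and frequency $O(1/\e)$ generate solutions that stay bounded for a time $O(1)$ and then grow exponentially. We prove this for all nonconstant real data, and show that the growth ends in blow-up at a time that we compute with exponential accuracy. We also give an optimal lower bound for the lifespan, valid for every viscosity, frequency and amplitude. Finally, we find the asymptotics of the lifespan at other frequencies, and the shortest lifespan in classes of bounded, smooth and Gevrey data.
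\end{abstract}
\maketitle

\section{Introduction}

We determine how long viscosity postpones the instability of real periodic data in
$$ {\rm (B)}_\e \qquad \d_t u+u\d_x u-\e\d_x^2u=i. $$
No smallness is assumed on the data. The delay is governed by the spectrum of the exponential of a primitive of the datum, and it always ends in blow-up.

\subsection{Background}
By a theorem of Lerner, Morimoto and Xu \cite{LMX}, a real datum of a local $C^2$ solution to ${\rm (B)}_0$ is analytic. Related instabilities for systems that lose hyperbolicity are proved in \cite{LNT,Mo}.

The viscous problem was studied by Strani and Texier \cite{ST}, for data $a(k_0x/\e)$. Their Theorem 1 gives bounds up to any time $T<2\pi k_0$, if the oscillating part of $a$ is small in $H^{s+1}$, $s\ge2$. Their Theorem 2 gives exponential growth up to time $4\pi k_0+O(\e)$, for amplitudes $\e^\alpha$ with $\alpha>1/3$, if the first Fourier coefficient of $a$ is nonzero. Their Conjecture (C) asserts that a bounded phase followed by exponential growth also occurs for amplitudes $O(1)$. For small non-oscillating data they obtain bounds for $t<2\pi\e$. We know of no later improvement of these results.

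We use the Cole--Hopf transformation \cite{Co,Ho}. Pol\'a\v cik and \v Sver\'ak \cite{PS} used it to obtain blow-up for the unforced equation with complex data, from zeros of caloric functions; see also \cite{KWYZ}. The complex poles of real solutions have been studied for particular data \cite{BF,Se,GDM} and near a viscous shock \cite{Le}. The relation between the strength of a viscous shock and the position of its poles is classical, and underlies Theorem \ref{th4}.

\subsection{Observations}\label{sec:obs}
Let $\T=\R/\Z$. We consider data
$$u(0,x)=a(Nx),\qquad a\in L^\infty(\T)\ \text{real},\quad N>0.$$
Solutions are required to have period $1/N$, to be locally bounded, smooth for $t>0$, and continuous in time with values in $L^2_{\rm loc}$. For integer $N$ these are the solutions on $\T$. We write $\Ts$ for the lifespan. Let $\bar a$ be the mean of $a$, let $A$ be the mean-zero primitive of $a-\bar a$, and put
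$$\nu=\e N,\qquad t_c=4\pi\e N,\qquad \phi_0=\frac{e^{-A/2\nu}}{\int_\T e^{-A/2\nu}}=\sum_{k\in\Z}c_ke^{2i\pi ky}.$$
Then $c_0=1$, $c_{-k}=\overline{c_k}$ and $|c_k|\le1$. If $a$ is not constant, we call
$$m=\min\{k\ge1:\ c_k\ne0\}$$
the \emph{index} of the datum. It may depend on $\nu$.

The forcing acts as a translation by $-it^2/2$ in space. Hence, with $y=N(x-\bar at)$, the solution is explicit (Lemma \ref{lem:rep}):
\be\label{rep}
u=it+\bar a-2\nu\frac{\d_y\phi}{\phi},\qquad
\phi(t,y)=\sum_{k\in\Z}c_ke^{\l_k(t)}e^{2i\pi ky},
\ee
where $\l_k(t)=\pi kNt(t-kt_c)$. The problem is to locate the first zero of $\phi$.

\subsection{Results}
The first result holds for all values of the parameters.

\begin{theo}\label{th1}
Let $\e,N>0$ and let $a$ be nonconstant, with index $m$. Then
$$4\pi\e Nm<\Ts<\infty,$$
the $L^1$ norm of $u(t)$ over a period tends to $\infty$ as $t\to\Ts$, and
\be\label{univ}
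|u(t,x)-it-\bar a|\le\frac1{2mNt\,\cos\big(\pi t/(2mt_c)\big)},\qquad 0<t<mt_c.
\ee
The lower bound is optimal for all $\e,N,m$: if $a=\Lambda\sin(2\pi my)$, then $\Ts\to4\pi\e Nm$ as $\Lambda\to\infty$.
\end{theo}

The next two theorems prove Conjecture (C). In both, $N=k_0/\e$ with $k_0>0$ fixed, so that $\nu=k_0$ and $t_c=4\pi k_0$.

\begin{theo}\label{th2}
Let $s,m\ge1$ be integers, $M>0$ and $T<4\pi k_0m$. There are $C,c,\e_0>0$ such that, if $\e\le\e_0$, $|a-\bar a|_{H^s}\le M$ and the index of $a$ is at least $m$, then $u=it+\bar a+v(t,y)$, where for $0\le t\le T$
$$|\re v(t)|_{H^s}\le Ce^{-ct/\e}|a-\bar a|_{H^s},\qquad
|\im v(t)|_{H^s}\le Ct\,e^{-ct/\e}|a-\bar a|_{H^s}.$$
\end{theo}

For a datum of index $m$, let
$$Z=c_me^{\l_m(t)}e^{2i\pi my},\qquad r(t)=|Z|=|c_m|e^{\pi mNt(t-mt_c)},$$
and define $T_\sharp\ge mt_c$ by $r(T_\sharp)=1$.

\begin{theo}\label{th3}
Let $m\ge1$, $0<t_0<4\pi k_0$ and $\delta=e^{-\pi t_0^2N/6}$. If $\e$ is small enough, depending only on $k_0,m,t_0$, then every datum with index $m$ and $|c_m|\ge\delta$ satisfies $|\Ts-T_\sharp|\le\delta$ and
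\be\label{profile}
u-it-\bar a=-4i\pi mk_0\,\frac Z{1+Z}\,\big(1+O(\delta^3)\big),\qquad t_0\le t\le T_\sharp-\delta,
\ee
uniformly. In particular, for every fixed nonconstant $a$,
$$\Ts=4\pi k_0m+\frac{\ln(1/|c_m|)}{4\pi^2k_0^2m^2}\,\e+O(\e^2).$$
\end{theo}

Thus $|u-it-\bar a|_{L^\infty}\sim4\pi mk_0\,r/(1-r)$. Here $r$ decays until $t=2\pi k_0m$ and then grows exponentially, at the rate $\pi mk_0(2t-4\pi k_0m)/\e$.

We now let $N$ and $\e$ vary independently. Let $\cM(\t,y)$ be the set of minimum points on $\R$ of
$$G_{\t,y}(\xi)=\frac{(y-\xi)^2}{2\t}+A(\xi),$$
and set
$$\ell(\t)=\sup_y\operatorname{diam}\cM(\t,y),\qquad
\t_\star(\kappa)=\inf\{\t>0:\ \t\ell(\t)>4\pi\kappa\}.$$
By the Hopf--Lax formula, $\ell(\t)/\t$ is the largest jump at time $\t$ of the entropy solution of the unforced inviscid equation with datum $a$.

\begin{theo}\label{th4}
Fix a nonconstant $a$ and let $N\to\infty$, with $\e=\e(N)>0$. Then
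\be\label{law} N\Ts\sim\t_\star(\e N^2)\ee
in each of the following cases.
\begin{itemize}
\item[(i)] $\e N^2$ stays in a compact subset of $(0,\infty)$.
\item[(ii)] $\e N^2\to0$, and either $a$ is analytic, or $a$ is Lipschitz and $\e N^3\to\infty$.
\item[(iii)] $\e N^2\to\infty$, $A$ has a single minimum point on $\T$, and $\e N$ stays at a positive distance from the finite set $\{\nu>0:\ c_1(\nu)=0\}$. In this case $\Ts\sim4\pi\e N$.
\end{itemize}
In particular, for $a=\sin(2\pi y)$, \eqref{law} holds uniformly in $\e\in(0,\infty)$.
\end{theo}

The last result concerns non-oscillating data.

\begin{theo}\label{th5}
Let $N=1$, $M>0$ and $\e\to0$.
\begin{itemize}
\item[(i)] Over the data with $|a|_{L^\infty}\le M$, $\ \inf\Ts\sim(2\pi\e/M)^{1/2}$.
\item[(ii)] Over the data with $\max_{j\le s}|\d^ja|_{L^\infty}\le M$, where $s\ge1$ is an integer,
$$\inf\Ts\sim\big(\tfrac{16}3(2s-1)\,\e|\ln\e|\big)^{1/3}.$$
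\item[(iii)] Over the data with $|\hat a_k|\le Me^{-|k|^{1/\rho}}$ for all $k$, where $\rho>1$, $\inf\Ts$ lies between two positive multiples of $\e^{(\rho-1)/(3\rho-1)}$.
\item[(iv)] If $a$ is analytic, then $\inf_{\e>0}\Ts>0$. For every other fixed $a\in L^\infty$, $\Ts\to0$.
\end{itemize}
\end{theo}

\subsection{Comments}
\emph{On Theorem {\rm\ref{th1}} and its proof.} The proof shows that every real solution of the unforced Burgers equation on $\T$, with viscosity $\nu$, is holomorphic in $|\im z|\le2\pi m\nu\t$ at time $\t$, whatever its size. For the Navier--Stokes equations, linear growth of the radius of analyticity is obtained in \cite{ALN} for small data. Lemma \ref{lem:theta} uses interpolation at the zeros of a cosine. This device comes from the theory of best $L^1$ approximation, and is applied to Gaussians in \cite{CLV}.

\smallskip
\emph{On Theorems {\rm\ref{th2}} and {\rm\ref{th3}}.} Compared with Theorem 1 of \cite{ST}, the time interval is at least doubled and is optimal, there is no smallness assumption, and no derivative is lost. Theorem \ref{th3} covers the data $\e^\alpha a(k_0x/\e)$ with $\hat a_1\neq0$ for every $\alpha>0$, since then $4\pi k_0|c_1|\sim\e^\alpha|\hat a_1|$.

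For amplitudes $O(1)$, the lowest mode of $a$ does not determine the delay. If $a=\sin4\pi y+\sin6\pi y$, then $\phi_0$ is the exponential of a sum of cosines with positive coefficients, and $c_1>0$. So $\Ts\to4\pi k_0$, half of the linear prediction. Conversely, take $\phi_0=1+b\cos2\pi my+b\cos2\pi(m+1)y$, with $m\ge2$ and $b>0$ small, and $a=-2k_0\phi_0'/\phi_0$. Then $\hat a_1\ne0$, because the first Fourier coefficient of $\ln\phi_0$ is $-b^2/4+O(b^3)$, and yet $\Ts\to4\pi k_0m$.

The data must be real. The function $it-2\e\d_x\ln(1+2e^{\l_1(t)}e^{2i\pi Nx})$ solves ${\rm (B)}_\e$, has a smooth complex datum of the form $a(k_0x/\e)$, and blows up at a time $O(\e)$.

\smallskip
\emph{On Theorems {\rm\ref{th4}} and {\rm\ref{th5}}.} The simulations in \cite{ST} with $\e=2.5\cdot10^{-3}$ have $\e N^2\le1.44$, so they are closer to regime (i) of Theorem \ref{th4} than to the regime $N=k_0/\e$. By Theorem \ref{th3}, the zeros of $c_1$ must be excluded in (iii). Theorem \ref{th5}(iv) is a viscous counterpart of \cite{LMX}. Its proof borrows an argument from Marcinkiewicz's theorem on characteristic functions \cite{Ma}.

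\subsection{Open problems}
Our proofs depend on the Cole--Hopf transformation, and say nothing about other fluxes or about systems. We also do not identify the limit of $\Ts$ in the analytic case of Theorem \ref{th5}(iv), or the sharp constant in Theorem \ref{th5}(iii).

\section{Basic analysis: blow-up and complex zeros}

Throughout, we use the notation
$$\t=Nt,\qquad \s=\nu\t,\qquad h=\frac{Nt^2}2=2\pi\s\frac t{t_c},\qquad q=e^{-4\pi^2\s}.$$
Let $\theta_\s(z)=\sum_kq^{k^2}e^{2i\pi kz}$. The solution of $\d_\t\Phi=\nu\d_z^2\Phi$ issued from $\phi_0$ is entire in $z$ for $\t>0$, and is given by
\be\label{heat}
\Phi(\t,z)=\int_\T\theta_\s(z-\xi)\phi_0(\xi)\,d\xi=\frac1{\sqrt{4\pi\s}}\int_\R e^{-(z-\xi)^2/4\s}\phi_0(\xi)\,d\xi.
\ee
Comparing Fourier series, $\phi(t,y)=\Phi(\t,y-ih)$. The Gaussian formula gives
\be\label{ridge}
|\Phi(\t,y+i\eta)|\le e^{\eta^2/4\s}\,\Phi(\t,y),\qquad \frac{h^2}{4\s}=\frac{t^3}{16\e}.
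\ee

\begin{lem}\label{lem:rep}
The lifespan $\Ts$ is the first time at which $\phi(t,\cdot)$ has a zero. For $0<t<\Ts$, formula \eqref{rep} holds, $\phi(t,\cdot)$ has winding number $0$, and $\Phi(\t,\cdot)$ has no zero in $|\im z|\le h$. If $\Ts<\infty$, the $L^1$ norm of $u(t)$ over a period tends to $\infty$ as $t\to\Ts$.
\end{lem}

\begin{proof}
Since $\l_k\le t^3/16\e$, $\phi$ is continuous in $t\ge0$ with values in $H^1(\T)$. By \eqref{heat}, $|\d_y\phi|\le e^{t^3/16\e}|\phi_0'|_{L^\infty}$. So the first time $T_0$ at which $\phi$ has a zero is positive.

Away from the zeros of $\Phi$, $U=-2\nu\d_z\Phi/\Phi$ solves $\d_\t U+U\d_zU=\nu\d_z^2U$. By the chain rule,
$$u=it+\bar a+U\big(Nt,N(x-\bar at-it^2/2)\big)$$
solves ${\rm (B)}_\e$ on $[0,T_0)$, with datum $a(Nx)$. The difference $w$ of two bounded solutions with a common period satisfies $\d_t|w|_{L^2}^2\le(8\e)^{-1}|u_1+u_2|_{L^\infty}^2|w|_{L^2}^2$, which gives uniqueness.

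If $T_0<\infty$, choose $y_0,y_1$ with $\phi(T_0,y_0)=0\ne\phi(T_0,y_1)$. This is possible because $\phi$ has mean $1$. Then, as $t\to T_0$,
$$\int_\T|\d_y\phi/\phi|\,dy\ge\ln|\phi(t,y_1)|-\ln|\phi(t,y_0)|\to\infty.$$
Hence $\Ts=T_0$. For $t<\Ts$, $\phi(t,\cdot)$ is homotopic to $\phi_0>0$ through nonvanishing loops. As $\Phi>0$ on $\R$, the argument principle in the variable $e^{2i\pi z}$ excludes zeros in $-h\le\im z\le0$. Conjugation gives the other half of the strip.
\end{proof}

A dominant term fixes the winding number. Therefore
\be\label{dom}
|c_k|e^{\l_k(t)}>\sum_{j\ne k}|c_j|e^{\l_j(t)}\ \text{ for some }k\ne0\quad\Longrightarrow\quad\Ts\le t.
\ee

Let $\mu_{\t,y}$ be the probability measure on $\R$ proportional to $e^{-G_{\t,y}(\xi)/2\nu}d\xi$. By \eqref{heat}, for complex $\zeta$,
\be\label{laplace}
\frac{\Phi(\t,y+\nu\zeta)}{\Phi(\t,y)}=e^{-\nu\zeta^2/4\t}\int e^{\zeta(\xi-y)/2\t}\,d\mu_{\t,y}(\xi).
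\ee
In particular,
\be\label{char}
\phi(t,y)=0\iff\int e^{-i\omega\xi}\,d\mu_{\t,y}(\xi)=0,\qquad\omega=\frac t{4\nu}.
\ee
For nonconstant Lipschitz $a$, let $\tsh=1/\operatorname{ess\,sup}(-a')$.

\begin{lem}\label{lem:var}
We have $\Ts>t$ if $|a|\le M$ and $Mt^2+\sqrt{2\e t^3}<2\pi\e$, and also if $a$ is Lipschitz and $t^3<2\pi^2\e(1-Nt/\tsh)$.
\end{lem}

\begin{proof}
Both conditions persist when $t$ decreases, so it suffices to show that $\phi(t,y)\ne0$. Write $G=G_{\t,y}$, $\mu=\mu_{\t,y}$ and $D^2=\int(\xi-\xi_1)^2d\mu$, with $\xi_1$ to be chosen. The function $X\mapsto\cos\min(\sqrt X,\pi)$ is convex and lies below $\cos\sqrt X$. By Jensen's inequality, $\omega D<\pi/2$ implies $\int\cos\omega(\xi-\xi_1)\,d\mu>0$, and so $\phi(t,y)\ne0$ by \eqref{char}. Integration by parts gives $\int(\xi-\xi_1)G'\,d\mu=2\nu$.

In the first case take $\xi_1=y+\bar a\t$. Then $G'=(\xi-\xi_1)/\t+a$, so $D^2\le2\s+M\t D$ and $D\le M\t+\sqrt{2\s}$. In the second case take for $\xi_1$ the minimum point of $G$. Since $G''\ge1/\t-1/\tsh$, we get $D^2\le2\s/(1-\t/\tsh)$. In each case the hypothesis gives $\omega D<\pi/2$.
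\end{proof}

\section{Proof of Theorem \ref{th1}: bounds for all data}

\subsection{An inequality for the theta function}

\begin{lem}\label{lem:theta}
For all $\s>0$ and $m\ge1$, there is a real trigonometric polynomial $P$, with spectrum in $\{1\le|k|\le m-1\}$, such that
$$\re\theta_\s(y-2i\pi m\s)\ge P(y),\qquad y\in\T,$$
with equality at finitely many points only. For $m=1$, $P=0$.
\end{lem}

\begin{proof}
Completing the square,
$$\theta_\s(y-2i\pi m\s)=q^{-m^2/4}e^{i\pi my}\,\Theta(y),\qquad\Theta(y)=\sum_{j\in\Z+m/2}q^{j^2}e^{2i\pi jy}.$$
Write $m=2n+\iota$ with $\iota\in\{0,1\}$, and $X=\cos2\pi y$. Jacobi's product formulas \cite[\S21.3]{WW} read
$$\Theta(y)=(\cos\pi y)^\iota f(X),\qquad f(X)=C\prod_{j\ge1}\big(1+2q^{2j-1+\iota}X+q^{4j-2+2\iota}\big),$$
with $C>0$. Each factor is a combination of $1$ and $X+1$ with positive coefficients. So $f$ and all its derivatives are positive on $[-1,1]$.

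Likewise, $\cos\pi my=(\cos\pi y)^\iota V(X)$, where $V$ is a polynomial of degree $n$, with positive leading coefficient and $n$ simple zeros $X_j\in(-1,1)$. Let $g$ be the polynomial of degree less than $n$ that interpolates $f$ at the $X_j$, with $g=0$ if $n=0$. For each $X\in[-1,1]$, Lagrange's remainder formula gives $X'\in[-1,1]$ such that
$$f(X)-g(X)=\frac{f^{(n)}(X')}{n!}\prod_j(X-X_j).$$
Hence $V(f-g)>0$ away from the $X_j$. Set $P=q^{-m^2/4}\cos(\pi my)(\cos\pi y)^\iota g(X)$. Then
$$\re\theta_\s(y-2i\pi m\s)-P(y)=q^{-m^2/4}(\cos\pi y)^{2\iota}\,V(X)\big(f(X)-g(X)\big)\ge0,$$
with finitely many zeros. The frequencies of $(\cos\pi y)^\iota g(X)$ belong to $\Z+m/2$ and have modulus at most $m/2-1$. So those of $P$ satisfy $1\le|k|\le m-1$.
\end{proof}

\subsection{The lower bound}
If $a$ has index $m$, the convolution of $P$ with $\phi_0$ vanishes. By \eqref{heat} and Lemma \ref{lem:theta}, $\re\Phi>0$ on the line $\im z=-2\pi m\s$. By conjugation, periodicity and the minimum principle,
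$$\re\Phi(\t,z)>0,\qquad|\im z|\le2\pi m\s.$$
For $t\le mt_c$ we have $h\le2\pi m\s$. Hence $\Ts>mt_c$.

The map $z\mapsto e^{z/4m\s}$ sends the open strip conformally onto the right half-plane. The Schwarz--Pick lemma therefore gives
\be\label{pick}
\frac{|\d_z\Phi|}{|\Phi|}\le\frac{|\d_z\Phi|}{\re\Phi}\le\frac1{4m\s\cos(\im z/4m\s)}.
\ee
Taking $\im z=-h$ and multiplying by $2\nu$, we obtain \eqref{univ}.

\subsection{Blow-up}
Define $\eta$ by $|c_m|q^{m^2}e^{2\pi m\eta}=2$, so that $\eta=2\pi m\s+C$ with $C>0$ independent of $t$. On the line $\im z=-\eta$, the Fourier modes $0$ and $m$ of $\Phi$ have moduli $1$ and $2$. The other nonzero modes have $k<0$ or $k>m$, and moduli at most $q^{k(k-m)}e^{2\pi Ck}$. Their sum tends to $0$ as $t\to\infty$. So for large $t$ the winding number on this line is $m$, and $\Phi$ has a zero in $-\eta<\im z<0$. Since $h>\eta$ for large $t$, Lemma \ref{lem:rep} gives $\Ts<\infty$ and the blow-up of the $L^1$ norm.

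\subsection{Optimality}

\begin{lem}\label{lem:conc}
Let $0<\gamma<1$ and $t=(1+\gamma)t_c$. Let $\beta$ be the integral of $\phi_0$ outside an arc $|\xi-\xi_0|\le\gamma/8$ of $\T$. Then $\Ts\le t$ provided that
$$\beta\exp\Big(\frac1{8\s\sin(\pi\gamma/2)}\Big)<\frac12\sin\frac{\pi\gamma}4.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:theta} with $m=1$, $\re\theta_\s>0$ in $|\im z|<2\pi\s$. There $\arg\theta_\s$ is harmonic, periodic, bounded by $\pi/2$ in modulus, and zero on $\R$. So $|\arg\theta_\s|\le|\im z|/4\s$ by the maximum principle. On the line $\im z=\eta:=2\pi\s(1-\gamma)$, this bound and \eqref{pick}, applied to $\theta_\s$ with $m=1$, give
$$|\arg\theta_\s|\le\frac\pi2(1-\gamma),\qquad\frac{\max|\theta_\s|}{\min|\theta_\s|}\le\exp\Big(\frac1{8\s\sin(\pi\gamma/2)}\Big).$$
Now $h=4\pi\s-\eta$ and $\theta_\s(z-4i\pi\s)=q^{-1}e^{2i\pi z}\theta_\s(z)$. Hence, with $z=y+i\eta$,
$$\phi(t,y)=q^{-1}e^{2i\pi(z-\xi_0)}J(y),\qquad J(y)=\int_\T\theta_\s(z-\xi)e^{-2i\pi(\xi-\xi_0)}\phi_0(\xi)\,d\xi.$$
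On the arc, the integrand has argument at most $\pi/2-\pi\gamma/4$ in modulus. Since $\beta<1/2$,
$$\re J\ge\tfrac12\sin(\pi\gamma/4)\min|\theta_\s|-\beta\max|\theta_\s|>0.$$
So $\phi(t,\cdot)$ has winding number $1$, and Lemma \ref{lem:rep} applies.
\end{proof}

Suppose that $A$ has a single minimum point $\xi_0$ on $\T$. Outside the arc, $A-\min A\ge4c$ for some $c>0$, while $A-\min A\le2c$ on a set of positive measure. So for the datum $\Lambda a$, $\Lambda>0$,
\be\label{tail}\beta\le Ce^{-c\Lambda/\nu},\ee
where $C,c$ depend only on $a$ and $\gamma$. It follows that $\Ts\to t_c$ as $\Lambda\to\infty$. Applying this to $a=\sin2\pi y$, with $mN$ in place of $N$, completes the proof of Theorem \ref{th1}.

\section{Proof of Theorem \ref{th2}: the bounded phase}

Put $\mathbf a=|a-\bar a|_{H^s}\le M$. Constants depend only on $k_0,s,m,M,T$. Since $H^{s+1}(\T)$ is an algebra, $|\phi_0-1|_{H^{s+1}}\le C\mathbf a$ and $\phi_0\ge1/C$. On the real line, $\Phi$ is real and satisfies
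$$\Phi\ge1/C,\qquad|\Phi(\t)-1|_{H^{s+1}}\le Ce^{-4\pi^2k_0\t}\mathbf a.$$
In particular $1/\Phi$ is bounded in $H^{s+1}$.

The function $\psi(t,y)=\phi(t,y)-\Phi(\t,y)$ has Fourier coefficients $c_ke^{-\pi k^2\t t_c}(e^{\pi k\t t}-1)$, which vanish for $|k|<m$. Let $b=\pi(t_c-T/m)>0$. For $|k|\ge m$ and $t\le T$,
$$e^{-\pi k^2\t t_c}|e^{\pi k\t t}-1|\le\pi|k|\t t\,e^{-bk^2\t}\le Cte^{-b\t/2}.$$
Hence $|\psi|_{H^{s+1}}\le Cte^{-b\t/2}\mathbf a$, which is $O(\e)$. For small $\e$, the series of $\ln(1+\psi/\Phi)$ converges in $H^{s+1}$, with norm at most $C|\psi|_{H^{s+1}}$. By \eqref{rep},
$$v=-2k_0\,\d_y\Phi/\Phi-2k_0\,\d_y\ln(1+\psi/\Phi).$$
The first term is real, with $H^s$ norm at most $Ce^{-4\pi^2k_0\t}\mathbf a$. The second has $H^s$ norm at most $Cte^{-b\t/2}\mathbf a$. As $\t=k_0t/\e$, this proves the theorem.

\section{Proof of Theorem \ref{th3}: growth and blow-up}

By Theorem \ref{th1}, $\Ts>t_0$. From $\delta\le|c_m|\le1$ we get $mt_c\le T_\sharp\le(m+1/6)t_c$. Let $t_0\le t\le(m+1)t_c$ and write $\phi=1+Z+R$. The remainder $R$ contains only modes $k<0$ and $k>m$ with $|k|\geq m$. For these,
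$$\l_k-\l_m=\pi Nt(k-m)\big(t-(k+m)t_c\big)\le-\pi Nt_0^2|k-m|.$$
So for small $\e$, summing the moduli of the modes,
\be\label{rem}
|R|+|\d_yR|\le e^{\l_m}\sum_{k\ne m}(1+2\pi|k|)\delta^{6|k-m|}\le\delta^4r(t).
\ee

The function $\ln r$ is convex and vanishes at $T_\sharp$. For small $\e$ its derivative $\pi mN(2t-mt_c)$ exceeds $1$ on $[T_\sharp-\delta,T_\sharp+\delta]$, and $\ln r(t_0)\le-\pi Nt_0(t_c-t_0)\le-\delta$. Therefore
$$r\le e^{-\delta}\le1-\delta/2\ \text{ on }[t_0,T_\sharp-\delta],\qquad r(T_\sharp+\delta)\ge1+\delta.$$
On $[t_0,T_\sharp-\delta]$ we thus have $|1+Z|\ge\delta/2$, and \eqref{rem} gives
$$\phi=(1+Z)\big(1+O(\delta^3)\big),\qquad\d_y\phi=2i\pi mZ\big(1+O(\delta^4)\big).$$
This proves $\Ts>T_\sharp-\delta$ and \eqref{profile}. At $t=T_\sharp+\delta$ we have $r>1+\delta^4r$, so $\Ts\le T_\sharp+\delta$ by \eqref{dom}. For fixed $a$, the coefficient $c_m$ does not depend on $\e$. The expansion of $\Ts$ then follows from $\pi mNT_\sharp(T_\sharp-mt_c)=\ln(1/|c_m|)$.

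\section{Proof of Theorem \ref{th4}: other frequencies}

Put $\kappa=\e N^2=\nu N$. Passing to subsequences, we may assume that $\kappa$ has a limit $\kappa_0\in[0,\infty]$.

\subsection{The inviscid problem}\label{sec:inv}
Let $F_\t(\xi)=A(\xi)+\xi^2/2\t$. The set $\cM(\t,y)$ is the contact set of $F_\t$ with its supporting line of slope $y/\t$. So $\ell(\t)$ is the supremum of the lengths of the intervals on which the convex envelope of $F_\t$ is affine.

Let $\xi_-<\xi_+$ belong to $\cM(\t,y)$. Then $\xi_+-\xi_-\le1$, since otherwise the sum of the values of $G_{\t,y}$ would be smaller at $\xi_-+1$ and $\xi_+-1$. For $\t'>\t$, $F_{\t'}$ lies strictly above its chord on $(\xi_-,\xi_+)$, so its envelope is affine there. Thus $\ell\le1$ and $\ell$ is nondecreasing. Also $\ell>0$ for large $\t$, because $A$ is not convex. It follows that $\t\ell(\t)$ is strictly increasing where it is positive, and that $\t_\star$ is finite and continuous on $[0,\infty)$. If $a$ is Lipschitz, then $\t_\star(0)=\tsh$.

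Points of $\cM(\t,y)$ satisfy $A\le\min A+1/8\t$. If $A$ has a single minimum point $\xi_0$, they are therefore uniformly close to $\xi_0+\Z$ for large $\t$. In that case $\ell(\t)\to1$, and $\t_\star(\kappa)\sim4\pi\kappa$ as $\kappa\to\infty$.

Only countably many sets $\cM(\t,y)$ have more than two points. Indeed, the convex function $(p,b)\mapsto\max_\xi(p\xi-b\xi^2-A(\xi))$ has the subgradient $(\xi,-\xi^2)$ at $(y/\t,1/2\t)$ for each $\xi\in\cM(\t,y)$. Three such subgradients span a nondegenerate triangle. By monotonicity, subdifferentials at distinct points have disjoint interiors.

Finally, let $\nu\to0$ and $(\t_\nu,y_\nu)\to(\t,y)$ with $\t>0$. The functions $G_{\t_\nu,y_\nu}$ converge locally uniformly, and grow quadratically, uniformly in $\nu$. By Laplace's method, a subsequence of $\mu_{\t_\nu,y_\nu}$ converges to a probability measure on $\cM(\t,y)$, and the Laplace transforms converge locally uniformly in $\mathbb C$.

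\subsection{Upper bound for $\kappa_0<\infty$}
Here $\nu=\kappa/N\to0$. Take $\t>\t_\star(\kappa_0)$ outside the countable set of exceptional times. There is $y_0$ such that $\cM(\t,y_0)=\{\xi_-,\xi_+\}$ and $\t(\xi_+-\xi_-)>4\pi\kappa_0$.

The function $G_{\t,y}-G_{\t,y_0}$ is affine with slope $(y_0-y)/\t$. So $\cM(\t,y)\subset(-\infty,\xi_-]$ for $y<y_0$, and $\cM(\t,y)\subset[\xi_+,\infty)$ for $y>y_0$. By the intermediate value theorem, there are $y_\nu\to y_0$ such that $\mu_{\t,y_\nu}$ gives mass $1/2$ to each side of $(\xi_-+\xi_+)/2$. Then \eqref{laplace} gives, locally uniformly in $\zeta$,
$$\frac{\Phi(\t,y_\nu+\nu\zeta)}{\Phi(\t,y_\nu)}\to\frac12\big(e^{\zeta(\xi_--y_0)/2\t}+e^{\zeta(\xi_+-y_0)/2\t}\big).$$
The limit vanishes at $\zeta=2i\pi\t/(\xi_+-\xi_-)$. By Hurwitz's theorem, for large $N$, $\Phi(\t,\cdot)$ has a zero with
$$|\im z|=\nu\Big(\frac{2\pi\t}{\xi_+-\xi_-}+o(1)\Big)<\frac{\nu\t^2}{2\kappa}=h.$$
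So $N\Ts\le\t$ by Lemma \ref{lem:rep}. Hence $\limsup N\Ts\le\t_\star(\kappa_0)$.

\subsection{Lower bound in case {\rm(i)}}
Let $\t$ be a limit point of $N\Ts$. By Theorem \ref{th1}, $\t\ge4\pi\kappa_0>0$. Choose $y_\nu\in[0,1]$ with $\phi(\Ts,y_\nu)=0$, and pass to the limit in \eqref{char} along a subsequence. We obtain a probability measure $\mu$ on some $\cM(\t,y)$ such that $\int e^{-i\t\xi/4\kappa_0}d\mu=0$. The phases cannot then lie in an interval of length less than $\pi$. So $\t\ell(\t)\ge4\pi\kappa_0$, which implies $\t\ge\t_\star(\kappa_0)$.

\subsection{Lower bound in case {\rm(ii)}}
Fix $\t_1<\tsh$. We show that $N\Ts>\t_1$ for large $N$. If $\e N^3\to\infty$, this follows from Lemma \ref{lem:var}.

Suppose now that $a$ is analytic. Choose a closed strip around $\R$ in which $A$ is holomorphic and $\re(1+\t A'')\ge c>0$ for $0\le\t\le\t_1$. By the inverse function theorem and compactness, there is $h_0>0$ such that $\xi+\t A'(\xi)=z$ has a solution $\xi_z$ in this strip whenever $|\im z|\le h_0$ and $\t\le\t_1$. Move the contour in \eqref{heat} to $\xi_z+\R$ and apply Taylor's formula. Omitting the normalizing factor of $\phi_0$, we find
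\be\label{saddle}
\Phi(\t,z)=e^{-G_{\t,z}(\xi_z)/2\nu}\,I,\qquad I=\frac1{\sqrt{4\pi}}\int_\R e^{-p^2(1+\t Q(p))/4}\,dp,
\ee
where $Q(p)=2\int_0^1(1-w)A''(\xi_z+w\sqrt\s p)\,dw$. We have $\re(1+\t Q)\ge c$ and $|Q(p)-A''(\xi_z)|\le C\sqrt\s|p|$. So $I=(1+\t A''(\xi_z))^{-1/2}+O(\sqrt\nu)$ uniformly, and $I\ne0$ for small $\nu$. Since $\nu\to0$ and $h\le\t_1^2/2N\to0$, we get $N\Ts>\t_1$.

\subsection{Case {\rm(iii)}}
The integral $\int_\T e^{-A/2\nu}e^{-2i\pi y}dy$ is an entire function of $1/\nu$, and $|c_1|\to1$ as $\nu\to0$. So $c_1$ has finitely many zeros $\nu>0$. Under our hypothesis, it follows that $|c_1|\ge c(1+\nu)^{-p}$ for some $c,p>0$.

By Theorem \ref{th1} and Section \ref{sec:inv}, it suffices to prove that $\Ts\le t:=(1+\gamma)t_c$ for large $N$, for each $\gamma\in(0,1)$. At this time $\s=4\pi(1+\gamma)\nu\kappa$. We may assume that $\nu\to0$ or that $\nu$ is bounded below.

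If $\nu\to0$, then $1/\s=o(1/\nu)$, and we conclude by \eqref{tail} and Lemma \ref{lem:conc}. If $\nu$ is bounded below, then $q\to0$ and $|c_1|e^{\l_1}=|c_1|q^{-\gamma}\to\infty$. For $k\ne0,1$ we have $e^{\l_k}=q^{k(k-1-\gamma)}\le q^{(1-\gamma)|k|}$. We conclude by \eqref{dom}.

The datum $\sin2\pi y$ is analytic, its primitive has a single minimum point, and $c_1>0$ for all $\nu$. So every sequence $(\e,N)$ with $N\to\infty$ has a subsequence that falls under one of the three cases. This gives the last assertion of the theorem.

\section{Proof of Theorem \ref{th5}: non-oscillating data}

\subsection{Bounded data}
The lower bound in (i) follows from Lemma \ref{lem:var}. For the upper bound, let $a=M$ on $(0,1/2)$ and $a=-M$ on $(1/2,1)$. For $M\t\le1/2$ we have $\cM(\t,1/2)=\{1/2\pm M\t\}$ and $\ell(\t)=2M\t$. So $\t_\star(\kappa_0)=(2\pi\kappa_0/M)^{1/2}$ for a small fixed $\kappa_0>0$. By Theorem \ref{th4}(i), the datum $a(nx)$ with $n=\lceil(\kappa_0/\e)^{1/2}\rceil$ has lifespan $\sim(2\pi\e/M)^{1/2}$.

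\subsection{Lower bounds for smooth data}
Here $\t=t$, $\nu=\e$ and $h=t^2/2$. We omit the normalizing factor of $\phi_0$.

\begin{lem}\label{lem:approx}
Let $A_1$ be $1$-periodic, real on $\R$, and holomorphic in $|\im\xi|\le T^2$, with $|A_1''|\le L$ there and $LT\le1/2$. Then $\Ts>T$ provided that
$$|A-A_1|_{L^\infty(\R)}\le\frac\e3\exp\Big(-(1+2LT)\frac{T^3}{16\e}\Big).$$
\end{lem}

\begin{proof}
The hypotheses persist when $T$ decreases, so it suffices to prove that $\phi(T,\cdot)$ has no zero. Let $\Phi_1$ be given by \eqref{heat} with $e^{-A_1/2\e}$ in place of $\phi_0$.

For $|\im z|\le h$, the map $\xi\mapsto z-TA_1'(\xi)$ is a contraction of the strip $|\im\xi|\le T^2$. Let $\xi_z$ be its fixed point. Formula \eqref{saddle} gives $\Phi_1(T,z)=e^{-S_1(z)/2\e}I$, where
$$S_1(z)=\frac{(z-\xi_z)^2}{2T}+A_1(\xi_z),\qquad|I-1|\le(1-LT)^{-1/2}-1<\frac12.$$
The function $S_1$ is holomorphic and real on $\R$, and $S_1''=A_1''(\xi_z)/(1+TA_1''(\xi_z))$ is bounded by $2L$. Thus $|\re S_1(y-ih)-S_1(y)|\le Lh^2$, and
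$$|\Phi_1(T,y-ih)|\ge\tfrac13e^{-LT^4/8\e}\,\Phi_1(T,y).$$
On the other hand, as in \eqref{ridge},
$$|(\Phi-\Phi_1)(T,y-ih)|\le\big(e^{|A-A_1|_{L^\infty}/2\e}-1\big)e^{T^3/16\e}\,\Phi_1(T,y)\le\tfrac15e^{-LT^4/8\e}\,\Phi_1(T,y),$$
where we used $e^X-1\le6X/5$ on $[0,1/6]$. Hence $\Phi(T,y-ih)\ne0$.
\end{proof}

If $a$ is analytic, the choice $A_1=A$ gives the first assertion of (iv).

For (ii), let $T^3=b\,\e|\ln\e|$ with $b<\frac{16}3(2s-1)$. Let $A_1$ be the convolution of $A$ with $T^{-2}\chi(\cdot/T^2)$, where $\hat\chi\in C_c^\infty(\R)$ is real, even, and equal to $1$ near $0$. Then $|A_1''|\le CM$ in $|\im\xi|\le T^2$. Since the moments of $\chi$ of positive order vanish,
$$|A-A_1|_{L^\infty}\le CMT^{2s+2}=\e^{(2s+2)/3+o(1)}.$$
The bound required in Lemma \ref{lem:approx} is $\e^{1+b/16+o(1)}$. So $\Ts>T$ for small $\e$, uniformly in $a$.

For (iii), let $K=\e^{-2\rho/(3\rho-1)}$, so that $\e^2K^3=K^{1/\rho}$, and let $T=\e K/4$. Let $A_1$ be the Fourier series of $A$ truncated to $|k|\le K$. For such $k$ we have $2\pi|k|T^2\le|k|^{1/\rho}/2$, so $|A_1''|\le C$ in $|\im\xi|\le T^2$. Moreover $|A-A_1|_{L^\infty}\le Ce^{-K^{1/\rho}/2}$, while $T^3/\e=K^{1/\rho}/64$. So $\Ts>T=\frac14\e^{(\rho-1)/(3\rho-1)}$ for small $\e$.

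\subsection{Upper bounds for smooth data}
Regard the datum $\Lambda\sin(2\pi nx)$ as the profile $\Lambda\sin2\pi y$ with $N=n$. Then $\phi_0$ is proportional to $e^{\beta\cos2\pi y}$, where $\beta=\Lambda/(4\pi\e n)$. If $\beta\to0$, then $c_1\sim\beta/2$ and $\sum_{k\ne0}|c_k|\to0$. At $t=2t_c=8\pi\e n$, we have $\l_k\le0$ for $k\ne1$, and $\l_1=t^3/16\e=32\pi^3\e^2n^3$. By \eqref{dom}, $\Ts\le8\pi\e n$ for small $\e$ whenever
$$\beta\to0\qquad\text{and}\qquad\beta e^{\l_1}\to\infty.$$

For (ii), take $b>\frac{16}3(2s-1)$, $8\pi\e n\sim(b\,\e|\ln\e|)^{1/3}$ and $\Lambda=M(2\pi n)^{-s}$. Then $\beta=\e^{(2s-1)/3+o(1)}$ and $e^{\l_1}=\e^{-b/16+o(1)}$, as required. For (iii), take $n=\lceil K\rceil$ and $\Lambda=2Me^{-n^{1/\rho}}$. Then $\l_1\ge32\pi^3n^{1/\rho}$, and both conditions hold again.

\subsection{Non-analytic data}
Assume that $\Ts>t>0$ along a sequence $\e\to0$. We prove that $a$ is analytic. By Lemma \ref{lem:rep}, $S_\e=-2\e\ln\Phi(t,\cdot)$ is holomorphic in $|\im z|<t^2/2$ and real on $\R$. By \eqref{ridge},
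$$\re S_\e(y+i\eta)\ge S_\e(y)-\eta^2/2t\ge\min A-t^3/8.$$
By Laplace's method, $S_\e(y)\to S(y):=\min_\xi G_{t,y}(\xi)$ for real $y$. By Montel's theorem, $S$ extends holomorphically to the strip, and the convergence is locally uniform there. So $W(z)=z^2/2t-S(z)$ satisfies
\be\label{ridge2}\re W(y+i\eta)\le W(y).\ee

We claim that $W''$ has no real zero. Suppose that $W''(y_0)=0$. As $S$ is periodic, $W$ is not affine. Hence, up to a real affine function, which does not affect \eqref{ridge2}, $W(y_0+z)=cz^n(1+O(z))$ with $n\ge3$ and $c\in\R\setminus\{0\}$. Let $z\to0$ in \eqref{ridge2}, along $\arg z=2\pi/n$ if $c>0$, and along $\arg z=\pi/n$ if $c<0$. We obtain $1\le\cos^n(2\pi/n)$ or $1\le-\cos^n(\pi/n)$, and both are false.

Therefore $\Xi(y)=tW'(y)=y-tS'(y)$ is an analytic diffeomorphism of $\R$. If $\xi\in\cM(t,y)$, the function $y'\mapsto G_{t,y'}(\xi)$ touches $S$ from above at $y$, which forces $\xi=\Xi(y)$. Thus
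$$A(\Xi(y))=S(y)-tS'(y)^2/2.$$
So $A$ is analytic, and $a$ agrees almost everywhere with an analytic function. This proves (iv).

\end{document}
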